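\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gy}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\gw}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
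\newcommand{\GG}{\mathbb{G}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Rc}{\mathrm{RC}}
\newcommand{\num}{\underline}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title{Reflection algebras and conservation results\\ for iterated inductive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beklemishev and Pakhomov proved a Schmerl-type formula that reduces finite
combinations of uniform reflection principles of hyperarithmetical complexity to
transfinite iterations of a single reflection principle. We extend their theorem
past the hyperarithmetical hierarchy, to languages in which iterated truth
predicates alternate with any finite number of inductively defined predicates.

The new ingredient is a collapsing theorem. Reflection at the level of an
inductive predicate, iterated $\gy$ times, is conservative over reflection for
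the preceding truth hierarchy up to the level $\psi(\gw^{1+\gy})$. The resulting
formula is exact at each complexity level and is provable in $\EA^+$. It covers
all the theories $\ID_N$, each of which is contained in a theory given by a word
of two letters. Thus the method of reflection algebras, recently carried to the
Bachmann--Howard ordinal by Pakhomov and Lazar, reaches the strength of
$\Pi^1_1$-$\mathsf{CA}_0$. No infinitary derivations are used.
\end{abstract}

\section{Introduction}

This paper belongs to the study of proof-theoretic strength by means of iterated
reflection. The subject goes back to Schmerl~\cite{Sch} and was put in an
algebraic form by Beklemishev~\cite{Bek03,Bek04}. Beklemishev and
Pakhomov~\cite{BP} extended it from Peano arithmetic to predicative theories.
Let $\RR_\ga$ be uniform reflection for the level $\Pi_{1+\ga}$ of the
hyperarithmetical hierarchy, and read a word $A=\ga_1\ga_2\dots\ga_m$ as the
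nested principle $A^*=\RR_{\ga_1}(S+\RR_{\ga_2}(S+\cdots))$. Suppose that all
$\ga_i\geq\ga$ and that $S$ is $\Pi_{1+\ga+1}$-axiomatized over a weak theory of
iterated truth. Their main result \cite[Theorem~8]{BP} says that, provably in
$\EA^+$,
\begin{equation}\label{old}
S+A^*\equiv_\ga \RR_\ga^{o_\ga(A)}(S).
\end{equation}
Here $\equiv_\ga$ means having the same $\Pi_{1+\ga}$-theorems, and the length
$o_\ga(A)$ of the iteration is computed from the letters of $A$ by Veblen
functions.

Our aim is to prove such a formula for impredicative theories. We continue the
hierarchy of formulas through new levels $\Om_1<\dots<\Om_N$, at each of which an
inductive definition over the preceding language is introduced. The reflection
principles remain ordinary uniform ones, for finite first order proofs. Our main
result, Theorem~\ref{main}, states that
\begin{equation}\label{new}
S+A^*\equiv_\ga \RR_\ga^{\hat o_\ga(A)}(S)
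\end{equation}
holds in the extended hierarchy, with the same complexity assumption on $S$ and
the same metatheory $\EA^+$. In the basic case $\hat o_\ga(A)$ is computed as
follows. Each maximal segment $D$ of $A$ consisting of letters $\geq\Om_N$ is
replaced by the single letter $\psi_{N-1}(\gw^{1+o_{\Om_N}(D)})$, where
$\psi_{N-1}$ is a collapsing function. The same is done for $\Om_{N-1}$, and so
on, for all $\Om_j>\ga$. Then $o_\ga$ is applied. For words with letters below
$\Om_1$, formula \eqref{new} is \eqref{old}.

Let us relate this to earlier work. Beklemishev~\cite{Bek22} derived from
\eqref{old} explicit Schmerl formulas and a description of conservativity
spectra, within the hyperarithmetical hierarchy. Fern\'andez-Duque~\cite{FD}
studied words with uncountable letters and collapsing functions as systems of
ordinal notation. The idea of iterating reflection along an ordering longer than
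the ordinals of a theory, and collapsing afterwards, is due to Pakhomov, who
outlined an analysis of $\mathsf{KP}\gw$ on these lines~\cite{Pak}. Pakhomov and
Walsh~\cite{PW} reduced $\gw$-model reflection to syntactic reflection iterated
along arbitrary well-orderings. Reductions between adjacent levels are also known
for much stronger semantic reflection principles~\cite{Ara,Suz}.

The closest work is that of Pakhomov and Lazar~\cite{PL}. They give a calculus
for syntactic and $\gw$-model reflection in second order arithmetic and use it to
analyse bar induction, which has the strength of $\ID_1$. As far as we know, this
is the strongest theory analysed by a reflection calculus so far. Our theorem
applies to $\ID_N$ for every $N$, and these theories together have the
arithmetical theorems of $\Pi^1_1$-$\mathsf{CA}_0$~\cite{BFPS}. It does not
subsume the results of \cite{PL}: their operators are different, and they
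extract a notation system from the calculus, whereas ours is fixed in advance and
is mentioned in the axioms. The ordinals of the theories $\ID_N$ are, of course,
classical. What is new is the exact conservation formula, for all words and all
levels, together with the collapsing theorem (Theorem~\ref{collapse}) on which
it rests.

From \cite{BP} we take the policy of keeping the base theory conservative over
arithmetic, and we adapt the two reduction theorems proved there. Two devices
make this possible in the presence of inductive definitions. First, the closure
axioms are postulated only for individual numerals, so that finitely many of them
can be satisfied at a stage found by the pigeonhole principle. Second, an ordinal
notation is used above $\Om_k$ only under a \emph{guard}, which says that its
components below $\Om_k$ are accessible. The functions $\psi_k$ are a stepwise
variant (cf.~\cite{WW}) of those of Buchholz~\cite{Buc86}. Interpreting an
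inductive predicate by its stage $\psi(\xi+\gw^\gy)$ is an idea from the method
of local predicativity~\cite{BFPS,Buc92}.

The paper is organized as follows. Sections~\ref{prel} and~\ref{base} introduce
the base theory and show that it is conservative. Section~\ref{refl} adapts the
reduction theorems of \cite{BP}, and Section~\ref{coll} proves the collapsing
theorem. Section~\ref{calc} recalls the reflection calculus. The main theorem is
proved in Section~\ref{cons} and applied to $\ID_N$ in Section~\ref{ind}. The
Appendix contains the well-ordering proof for the notations.

\section{Preliminaries: notations, languages and theories}\label{prel}

We use the conventions of \cite{BP}, and the numbering of its arXiv version.
$\EA$ is elementary arithmetic and $\EA^+$ adds the totality of
superexponentiation. Theories are given by elementary definitions of their axiom
sets, and $\Box_U$ is the provability predicate of $U$. For a language $\FF$
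extending that of $\EA$ by predicate letters, the classes $\Delta_0^\FF$ and
$\Pi_n^\FF$ are defined as usual. Neither $\EA$ nor $\EA^+$ has induction for the
new letters. The ground language $\LL$ is that of $\EA$, possibly with finitely
many free predicate letters.

\subsection{Ordinal notations}

Fix $N<\gw$ and an elementary well-ordering $\Lambda_0$, possibly empty, which is
linear provably in $\EA$. The set $\Lambda$ consists of the usual normal form
terms built by $+$ and the Veblen function $\phi$, where $\phi_0(\ga)=\gw^\ga$,
from $0$ and the \emph{strongly critical terms}. These are the elements of
$\Lambda_0$, the constants $\Om_1,\dots,\Om_N$, and the \emph{$k$-atoms}
$\psi_k(\xi)$ for $k<N$. They are ordered by
$$\Lambda_0<\text{$0$-atoms}<\Om_1<\text{$1$-atoms}<\dots<\Om_N,\qquad
\psi_k(\xi)<\psi_k(\eta)\iff\xi<\eta,$$
and other terms are compared by the standard rules. Put $\Om_0:=0$ and regard
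$\Om_{N+1}$ as lying above all terms. The \emph{height} $h(\ga)$ is the $k$ such
that $\Om_k\leq\ga<\Om_{k+1}$.

Let $E_k(\ga)$ be the set of $k$-atoms that occur in $\ga$ outside the arguments
of all $\psi_j$ with $j\leq k$. The expression $\psi_k(\xi)$ is admitted as a
term iff
$$\xi<\Om_{k+2}\quad\text{and}\quad \eta<\xi\text{ for all }\psi_k(\eta)\in E_k(\xi).$$
The ordering of $\Lambda$ is elementary and is linear provably in $\EA$. It is
well-founded (see the Appendix), but the conservation proofs do not use this. The
following properties are immediate from the definitions.
\begin{itemize}
\item[N1.] If $j<k$, then $E_j(\psi_k(\xi))=E_j(\xi)$, and
$E_j(p)\subseteq E_j(\ga)$ for all $p\in E_k(\ga)$.
\item[N2.] Let $\ga<\Om_{k+1}$. Then $E_j(\ga)=\varnothing$ for $j>k$, and $\ga$
is below a $k$-atom $p$ iff all members of $E_k(\ga)$ are below $p$.
\item[N3.] $E_j(\gb)\subseteq E_j(\ga+\gb)\subseteq E_j(\ga)\cup E_j(\gb)$,
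$E_j(\phi_\ga(\gb))\subseteq E_j(\ga)\cup E_j(\gb)$, and
$E_j(\gw^{1+\ga})=E_j(\ga+1)=E_j(\ga)$.
\end{itemize}
The formula $\At_k(x)$ says that $x$ is a $k$-atom. Between notations, $<$ always
means the ordering of $\Lambda$, so a quantifier such as $\forall q<p$ counts as
unbounded.

\subsection{Languages}

We add to $\LL$ unary predicates $\TT_\gl$ of \emph{level} $\gl$, for limit
$\gl\in\Lambda$, and $\WW_k,\II_k$ of level $\Om_{k+1}$, for $k<N$. The
languages $\LL_{<\gl}$ and $\LL_{\leq\gl}$ contain the new predicates of the
indicated levels. The predicate $\TT_\gl$ stands for truth in $\LL_{<\gl}$,
$\WW_k$ for the accessible $k$-atoms, and $\II_k$ for a least fixed point.

Let $\ga=\gl+n$, where $\gl$ is zero or a limit. The finite language $\FF_\ga$
extends $\LL$ by $\TT_\gl$ (if $\gl>0$) and by $\WW_j,\II_j$ for $j<h(\ga)$. We
put
$$\Pi_{1+\ga}:=\Pi_{n+1}^{\FF_\ga}.$$
For $k\leq N$, the \emph{guard} $G_k(x)$ is a $\Delta_0$-formula in
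$\WW_0,\dots,\WW_{k-1}$ expressing
$$\textstyle\bigwedge_{j<k}\forall p\in E_j(x)\ \WW_j(p).$$
Thus $G_0$ is trivially true and $G_{k+1}$ implies $G_k$. For a formula $\phi$,
the sentence $G_k(\phi)$ is the conjunction of $G_k(\mu)$ over all $\TT_\mu$ that
occur in $\phi$ as predicate letters.

For each $k<N$ fix an \emph{operator form} $\fA_k(P,x)$, that is, a
$\Sigma_2$-formula of $\LL(\II_0,\dots,\II_{k-1},P)$ in which $P$ occurs
positively. (Arbitrary positive forms are reduced to these in
Section~\ref{ind}.) Its stages are the following formulas, where $p$ is a
$k$-atom and $\nu$ is a $k$-atom or $\Om_{k+1}$:
\begin{align*}
\II_k^{<\nu}(x)&:=\exists q<\nu\,(\At_k(q)\land\TT_\nu(\gn{\II_k^q(\num x)})),\\
\II_k^{p}(x)&:=\II_k^{<p}(x)\lor\fA_k(\II_k^{<p},x).
\end{align*}
The self-reference is resolved by diagonalization, which makes the G\"odel number
of $\II_k^p$ an elementary function of $p$. Note that $\II_k^p$ is an
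$\FF_p$-formula.

\subsection{The base theory}

The base theory depends on \emph{parameters} $\xi_0,\dots,\xi_{N-1}$ such that
each $\psi_k(\xi_k)$ is a term. Call $\ga$ \emph{$k$-controlled} if
$p\leq\psi_j(\xi_j)$ for all $j<k$ and $p\in E_j(\ga)$. We require each $\xi_k$
to be $k$-controlled. Every term is $0$-controlled, and every term without atoms
is $N$-controlled. The basic choice is $\xi_0=\dots=\xi_{N-1}=0$. Any finite set
of terms can be made $N$-controlled, by choosing $\xi_{N-1},\dots,\xi_0$ large
enough in this order.

Let $\sigma_k$ be the sentence
$\exists q\,(\At_k(q)\land G_k(q)\land\neg\WW_k(q))$. The theory $\BB$ extends
$\EA^+$ by the following axioms, for all limits $\gl$, all $k<N$ and all numbers
$n$:
\begin{itemize}
\item[U1:] $\forall\vec x\,(\TT_\gl(\gn{\phi(\num{\vec x})})\eqv
G_{h(\gl)}(\phi)\land\phi(\vec x))$, for $\phi\in\LL_{<\gl}$;
\item[U2:] $\neg\TT_\gl(\num n)$, if $n$ does not code an $\LL_{<\gl}$-sentence;
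\item[W1:] $\WW_k(\num n)\eqv\At_k(\num n)\land G_k(\num n)\land
\forall q<\num n\,(\At_k(q)\land G_k(q)\to\WW_k(q))$;
\item[W2:] $\WW_k(\psi_k(\xi_k))$;
\item[I1:] $\II_k^{<\Om_{k+1}}(\num n)\to\II_k(\num n)$;
\item[I2:] $\fA_k(\II_k,\num n)\to\II_k(\num n)$;
\item[I3:] $\sigma_k\land\II_k(\num n)\to\II_k^{<\Om_{k+1}}(\num n)$.
\end{itemize}
Optionally, the sentences $\sigma_k$ may be included among the axioms. The
conservation results hold for both versions. Axioms U1 and U2 have level $\gl$,
and the others have level $\Om_{k+1}$. The theories $\BB_{<\gl}$ and
$\BB_{\leq\gl}$ consist of $\EA^+$ and the axioms of the indicated levels.

\begin{remark}
Without the $\sigma_k$, the theory $\BB$ is true in the standard model in which
$\WW_k$ holds of all $k$-atoms, $\II_k$ is the least fixed point of $\fA_k$, and
$\TT_\gl$ is Tarskian truth. Since $\II_0$ may be $\Pi^1_1$-complete, we leave
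the hyperarithmetical hierarchy at level $\Om_1$. The sentences $\sigma_k$ are
false in this model. They are conservative assumptions in the spirit of the
pseudo-hierarchy principle of J\"ager and Probst~\cite{JP}, and we need them only
to embed $\ID_N$.

Below $\Om_1$ all guards are trivial. So $\BB_{<\Om_1}$ is the theory
$\mathsf{IB}$ of \cite{BP}, with truth predicates indexed by limits, and by
\cite[Lemma~5.3]{BP} our classes $\Pi_{1+\ga}$ agree there with the classes of
that paper.
\end{remark}

\begin{lemma}\label{guards}
\begin{enumerate}
\item[(i)] For $k$-atoms $q\leq p$, $\BB$ proves $\WW_k(p)\to G_k(p)$ and
$\WW_k(p)\land G_k(q)\to\WW_k(q)$.
\item[(ii)] If $\ga$ is $k$-controlled, then $\BB_{\leq\Om_k}\vdash G_k(\ga)$.
\item[(iii)] If $\gb<\ga$ and $h(\ga)\leq k$, then
$\BB\vdash G_k(\ga)\land G_{h(\ga)}(\gb)\to G_k(\gb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from W1. Claim (ii) follows by induction on $k$ from (i), W2
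and N1. For (iii) let $j=h(\ga)<k$. By N2 we only need $\WW_j(q)$ for
$q\in E_j(\gb)$, and each such $q$ is at most some $p\in E_j(\ga)$. We have
$\WW_j(p)$ by assumption and $G_j(q)$ by N1, so (i) applies.
\end{proof}

\paragraph{Conventions on proofs.}
The syntactic statements of Sections \ref{prel}--\ref{cons} are $\Pi_2$, and we
prove them in $\EA^+$. Assumptions on the form of an axiom set are understood to
be verifiable in $\EA$. In $\EA^+$ one can iterate an elementary transformation
of proofs. We may also use $\Sigma_1$-collection, which is $\Pi_2$-conservative
over $\EA^+$ (see~\cite{Bek98}).

When proving a statement $\Phi$ in $\EA^+$ we may, by L\"ob's theorem, assume
that $\EA^+\vdash\Phi$, and hence that every extension of $\BB$ proves $\Phi$.
This is Schmerl's \emph{reflexive induction}, and we call the assumption the
\emph{reflexive hypothesis}.

A \emph{case} for finitely many sentences is a conjunction of all of them, each
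taken with or without negation. To derive a sentence it suffices to derive it
from every case.

\section{Conservativity of the base theory}\label{base}

Let $k<N$, $\Om=\Om_{k+1}$, and let $\mu$ be a $k$-atom. The \emph{cut-off}
$\chi^\mu\in\LL_{<\Om}$ of a formula $\chi\in\LL_{\leq\Om}$ is obtained by the
substitutions
\begin{align*}
\WW_k(x)&\mapsto\At_k(x)\land x<\mu\land G_k(x),\\
\II_k(x)&\mapsto\II_k^{<\mu}(x),\\
\TT_\Om(x)&\mapsto\text{``$x$ is an $\LL_{<\mu}$-sentence''}\land\TT_\mu(x).
\end{align*}
It preserves provability in $\EA$ and does not change $\LL_{<\Om}$-formulas.

\begin{lemma}\label{pigeon}
Let $\chi$ be a conjunction of $m$ axioms of $\BB$ of level $\Om$, and let
$\psi_k(\xi_k)<\mu_0<\dots<\mu_m$ be $k$-atoms. Then
$$\textstyle\BB_{<\Om}+\bigwedge_{i\leq m}G_k(\mu_i)\vdash
\bigvee_{i\leq m}\chi^{\mu_i}.$$
\end{lemma}

\begin{proof}
By the pigeonhole principle it suffices to show, in the given theory, that the
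cut-off of each axiom fails for at most one $\mu=\mu_i$.

By N1 and N2, the cut-off of $G_{k+1}(\phi)$ is equivalent to $G_k(\phi)$ if
$\phi\in\LL_{<\mu}$, and is refutable for the other $\phi\in\LL_{<\Om}$. Hence
the cut-off of U1 follows from U1 for $\TT_\mu$. The cut-offs of U2 and W2 hold,
the latter by Lemma~\ref{guards}(ii), and that of $\sigma_k$ is witnessed by
$\mu$. The cut-off of $\II_k^{<\Om}$ is equivalent to $\II_k^{<\mu}$, which
gives I1 and I3.

Consider the cut-off of W1. If $n$ is not a $k$-atom, both sides are false. If
$n$ is a $k$-atom below $\mu$, both are equivalent to $G_k(\num n)$. If it is
above $\mu$, both are false, because $q=\mu$ refutes the universal clause. So the
axiom can fail only for $\mu=n$.

Finally, suppose an instance of I2 fails for $\mu_i$. Then
$\fA_k(\II_k^{<\mu_i},\num n)$ holds, and so does $\II_k^{\mu_i}(\num n)$. For
$j>i$, axiom U1 for $\TT_{\mu_j}$ and $G_k(\mu_i)$ give
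$\II_k^{<\mu_j}(\num n)$. Hence the instance holds for all these $\mu_j$.
\end{proof}

\begin{lemma}\label{elim}
For every limit $\gl$, $\BB$ is conservative over $\BB_{<\gl}$ for
$\LL_{<\gl}$-sentences, and over $\BB_{\leq\gl}$ for $\LL_{\leq\gl}$-sentences.
In particular, it is conservative over $\EA^+$.
\end{lemma}

\begin{proof}
The second claim is the first one for $\gl+\gw$. Given a proof of an
$\LL_{<\gl}$-sentence, let $\nu\geq\gl$ be the highest level of an axiom used.
Predicates of level $\nu$ do not occur in axioms of lower levels. We show how to
eliminate them.

If $\nu$ is none of the $\Om_j$, we proceed as in \cite[Lemma~5.2]{BP} and
replace $\TT_\nu(y)$ by
\begin{equation}\label{cases}
\textstyle\bigvee_i\exists\vec x\,(y=\gn{\phi_i(\num{\vec x})}\land
G_{h(\nu)}(\phi_i)\land\phi_i(\vec x)),
\end{equation}
where the $\phi_i$ are the formulas for which U1 is used at level $\nu$. The
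axioms of level $\nu$ in the proof become provable in $\EA$.

If $\nu=\Om_{k+1}$, we apply Lemma~\ref{pigeon} with
$\mu_i=\psi_k(\xi_k+i+1)$. The guards $G_k(\mu_i)$ are provable in $\BB_{<\nu}$
by Lemma~\ref{guards}(ii). Only steps of this second kind introduce new axioms of
lower levels, and there are at most $N$ of them. So the process terminates.
\end{proof}

The next lemma allows us to use results of \cite{BP} that require a finite
language.

\begin{lemma}\label{restr}
Every $\FF_\ga$-sentence provable in $\BB$ follows in $\EA$ from finitely many
$\Pi_2^{\FF_\ga}$-theorems of $\BB$.
\end{lemma}

\begin{proof}
For finite $\ga$ use Lemma~\ref{elim}. Otherwise let $\ga=\gl+n$ and $k=h(\gl)$.
The given sentence $\pi$ follows from a finite set $F$ of axioms of
$\BB_{\leq\gl}$. Fix a case $g$ for the sentences $G_k(\mu)$, where $\mu<\gl$ and
$\TT_\mu$ occurs in $F$. Since $g\in\Delta_0^{\FF_\ga}$, it suffices to derive
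$\pi$ from $\Pi_2^{\FF_\ga}$-theorems of $\BB+g$. Call $\TT_\mu$ \emph{hidden} if
$g$ contains $\neg G_k(\mu)$. We may assume that no $\TT_{\Om_j}$ is hidden,
since otherwise $g$ is refutable in $\EA$.

We claim that each axiom in $F$, other than U1 and U2 for hidden predicates,
follows from $\Pi_2$-theorems of $\BB+g$ without hidden predicates. All these
axioms except U1 have this form already. Consider U1 for a non-hidden $\TT_\mu$
and a formula $\phi$, and write $G$ for $G_{h(\mu)}(\phi)$. If $\phi$ contains a
hidden predicate, then $\BB+g\vdash\neg G$; this is immediate for $\mu=\gl$ and
follows from Lemma~\ref{guards}(iii) for $\mu<\gl$. The axiom then follows from
the theorems $\neg G$ and
$\forall\vec x\,\neg\TT_\mu(\gn{\phi(\num{\vec x})})$. If $\phi$ contains no
hidden predicate, the axiom follows from
$\neg G\to\forall\vec x\,\neg\TT_\mu(\gn{\phi(\num{\vec x})})$ and the sentences
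$G\to C$, where $C$ ranges over the compositional clauses for $\TT_\mu$ and the
individual subformulas of $\phi$. These are $\Pi_2$-theorems of $\BB$, and the
claim is proved.

Now eliminate the hidden predicates with their axioms by \eqref{cases}, in
decreasing order of levels. Then replace each remaining $\TT_\mu(t)$ with
$\mu<\gl$ by $\TT_\gl(\gn{\TT_\mu(\num t)})$, which is equivalent to it in
$\BB+g$. This leaves $\pi$ unchanged and turns the premises into
$\Pi_2^{\FF_\ga}$-theorems of $\BB+g$.
\end{proof}

\section{Reflection principles and their reduction}\label{refl}

For a theory $U$ provably containing $\EA$, let $\RR_\ga(U)$ be the schema
$$\forall x\,(\Box_U\phi(\num x)\to\phi(x)),\qquad\phi\in\Pi_{1+\ga}.$$
Since the languages $\FF_\ga$ are finite, the following results of \cite{BP}
apply.
\begin{itemize}
\item[R1.] Over $\EA$, the schema $\RR_\ga(U)$ is equivalent to a single
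$\Pi_{1+\ga}$-sentence, obtained uniformly from $\ga$ and $U$ (Theorem~3). We
identify it with this sentence.
\item[R2.] Let $\gl$ be zero or a limit. Over $\EA$, $\RR_\gl(U)$ follows from
its instances for $\Delta_0^{\FF_\gl}$-formulas, and
$\{\RR_{\gl+n}(U):n<\gw\}$ implies induction for all $\FF_\gl$-formulas
(Lemmas~2.3 and~2.4).
\item[R3.] Let $V$ be $\Pi_{1+\gb+1}$-axiomatized over $\EA$ and provably
contained in $U$. Put $Q_0:=\top$ and $Q_{m+1}:=\RR_\gb(U+Q_m)$. Provably in
$\EA^+$, the theory $V+\RR_{\gb+1}(U)$ is $\Pi_{1+\gb}$-conservative over
$V+\{Q_m:m<\gw\}$ (Theorem~4 and the remark after it).
\end{itemize}

From now on $S=\BB+X$ for a set of sentences $X$, and $\dia\ga\chi$ abbreviates
$\RR_\ga(S+\chi)$. Unions and iterations of reflection principles are defined
with guards:
\begin{align*}
\RR_{<\gl}(U)&:=\{G_{h(\gl)}(\gb)\to\RR_\gb(U):\gb<\gl\},\\
\RR_\ga^\gy(S)&:=S+\{G_{h(\ga)}(\gd)\to\RR_\ga(\RR_\ga^\gd(S)):\gd<\gy\},
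\qquad\gy<\Om_{h(\ga)+1}.
\end{align*}
The second definition is formalized by the fixed point lemma in the usual way.
Below $\Om_1$ these are the ordinary unions and progressions.

\begin{lemma}\label{mono}
Let $\gb<\ga$ and $k=h(\ga)$, and let $U$ provably contain $\BB$.
\begin{enumerate}
\item[(i)] Over $\BB+G_k(\gb)$, all $\Pi_{1+\gb}$-formulas and their negations
are equivalent to $\Pi_{1+\ga}$-formulas, and $\RR_\ga(U)$ implies $\RR_\gb(U)$.
\item[(ii)] The equivalence $\RR_\ga(U+\rho)\eqv\RR_\ga(U)\land\rho$ is provable
in $\BB+G_k(\gb)$ for sentences $\rho\in\Pi_{1+\gb}$. For any $\ga$, it is
provable in $\BB$ for sentences $\rho\in\Delta_0^{\FF_\ga}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ga=\gl+n$. For $\phi\in\Pi_{1+\gb}$ put $\phi':=\phi$ if $\gb\geq\gl$, and
$\phi'(x):=\TT_\gl(\gn{\phi(\num x)})$ otherwise. Then $\phi'$ and $\neg\phi'$
are $\Pi_{1+\ga}$ up to logical equivalence, and
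$\BB+G_k(\gb)\vdash\phi\eqv\phi'$. To obtain reflection for $\phi$, apply
$\RR_\ga(U)$ to $G_k(\gb)\to\phi'(x)$. This proves (i).

In (ii), $\RR_\ga(U+\rho)$ yields $\rho$ by (i). Conversely, if
$U+\rho\vdash\phi(\num x)$ with $\phi\in\Pi_{1+\ga}$, apply $\RR_\ga(U)$ to
$G_k(\gb)\land\rho'\to\phi(x)$. For $\rho\in\Delta_0^{\FF_\ga}$ the same argument
works with $\rho'=\rho$ and no guard.
\end{proof}

The following is a guarded version of Theorems~5 and~6 of \cite{BP}.

\begin{proposition}\label{red}
\begin{enumerate}
\item[(i)] Suppose the members of $X$ are equivalent in $\BB$ to
$\Pi_{1+\gb+1}$-sentences. Put $Q_0:=\top$ and
$Q_{m+1}:=\dia\gb(\chi\land Q_m)$. Then $S+\dia{\gb+1}\chi$ is
$\Pi_{1+\gb}$-conservative over $S+\{Q_m:m<\gw\}$.
\item[(ii)] Suppose $\gl$ is a limit other than $\Om_1,\dots,\Om_N$, and
$X\subseteq\LL_{<\gl}$. Then $S+\dia\gl\chi$ is an extension of
$S+\RR_{<\gl}(S+\chi)$ conservative for $\LL_{<\gl}$-sentences.
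\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{restr}, a $\Pi_{1+\gb}$-theorem of $S+\dia{\gb+1}\chi$ follows
in $\EA$ from $\dia{\gb+1}\chi$ and finitely many $\Pi_{1+\gb+1}$-theorems of
$S$. Apply R3 with $U=S+\chi$.

(ii) The inclusion holds by Lemma~\ref{mono}(i). Let $k=h(\gl)$ and let
$\pi\in\LL_{<\gl}$ be provable in $S+\dia\gl\chi$. By Lemma~\ref{elim} it has a
proof in $\BB_{\leq\gl}+X+\dia\gl\chi$. Let $\phi_1,\dots,\phi_r$ be the formulas
for which this proof uses U1 at level $\gl$. Fix a case $g$ for the sentences
$G_k(\nu)$, where $\TT_\nu$ occurs in some $\phi_i$. We derive $\pi$ in
$V:=S+g+\RR_{<\gl}(S+\chi)$.

Let $\mu<\gl$ be the largest among $\Om_k$ and those $\nu$ for which $g$ contains
$G_k(\nu)$ unnegated. Over $\BB+g$, each $G_k(\phi_i)\land\phi_i$ is equivalent
to an $\FF_\mu$-formula $\phi_i'$: either it is refutable, or all its truth
predicates are expressible through $\TT_\mu$. Choose $m\geq1$ such that all
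$\phi_i'$ and $\neg\phi_i'$ are equivalent to $\Pi_m^{\FF_\mu}$-formulas.

The theory $V$ proves $\RR_{\mu+n}(S+\chi)$ for all $n$. So it has full
$\FF_\mu$-induction and proves that $S+\chi$ is consistent with the set of true
$\Pi_m^{\FF_\mu}$-sentences. The arithmetized Lindenbaum construction, as in
\cite[Lemma~3.2]{BP} but run through all sentences of the language of $S$, gives
an $\FF_\mu$-formula $\Theta$ that defines in $V$ a complete consistent extension
of $S+\chi$ containing these true sentences. Interpret $\TT_\gl(x)$ as
$\Theta(\gn{\TT_\gl(\num x)})$ and leave $\LL_{<\gl}$ unchanged.

Axioms U2 hold because $\Theta$ contains $S$. The set $\Theta$ contains $g$, and
hence contains
$\TT_\gl(\gn{\phi_i(\num{\vec x})})\eqv\phi_i'(\num{\vec x})$. It also decides
$\phi_i'(\num{\vec x})$ correctly. So the required instances of U1 hold. Finally,
the interpretation of each $\theta(\vec x)\in\Delta_0^{\FF_\gl}$ is equivalent to
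$\Theta(\gn{\theta(\num{\vec x})})$. This follows by induction on $\theta$: atomic
formulas without $\TT_\gl$ belong to $\FF_\mu$, and bounded quantifiers are
handled by induction on the bound in $V$. Since $\Theta$ contains all theorems of
$S+\chi$, reflection for $\theta$ holds under the interpretation. By R2 so does
$\dia\gl\chi$, and therefore $V\vdash\pi$.
\end{proof}

\section{Conservativity of iterated $\Om$-reflection}\label{coll}

We now treat the levels excluded from Proposition~\ref{red}(ii). In this section
$k<N$, $\Om=\Om_{k+1}$, and $S=\BB+X$ with $X\subseteq\LL_{<\Om}$. We omit the
subscript $k$ from $\psi$, $\WW$ and $\II$, and write $U_\gy$ for
$\RR_\Om^\gy(S)$.

\begin{theorem}\label{collapse}
Provably in $\EA^+$, if $0<\gy<\Om_{k+2}$ and $\gy$ is $(k+1)$-controlled, then
$\RR_\Om^\gy(S)$ is an extension of
$$S+\RR_{<\psi(\xi_k+\gw^{1+\gy})}(S)$$
conservative for $\LL_{<\Om}$-sentences.
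\end{theorem}

For the proof we let the parameter vary. Call a pair $(\xi,\gy)$ \emph{suitable}
if $\psi(\xi)$ is a term, $\xi\geq\xi_k$, $\gy<\Om_{k+2}$, and all members of
$E_k(\gy)$ are at most $\psi(\xi)$. By N3, all pairs
$(\xi+\gw^{1+\gy}\cdot i,\gy)$ with $i<\gw$ are then suitable too. We put
$$[\xi,\gy]:=\psi(\xi+\gw^{1+\gy}).$$
The first lemma says that $\gy$ iterations of reflection extend $\WW$ from
$\psi(\xi)$ up to $[\xi,\gy]$. The second says that they take it no further.

\begin{lemma}\label{lower}
If $(\xi,\gy)$ is suitable and $p<[\xi,\gy]$ is a $k$-atom, then
$$U_\gy+\WW(\psi(\xi))\vdash G_k(p)\to\WW(p).$$
\end{lemma}

\begin{proof}
We use reflexive induction. No $k$-atom lies between $\psi(\zeta)$ and
$\psi(\zeta+1)$, so W1 gives
\begin{equation}\label{step0}
\BB\vdash\WW(\psi(\zeta))\to\WW(\psi(\zeta+1)).
\end{equation}
Next, for suitable $(\zeta,\gd)$ with $\gd<\gy$ we have
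\begin{equation}\label{step1}
U_\gy+G_{k+1}(\gd)\vdash\WW(\psi(\zeta))\to\WW([\zeta,\gd]).
\end{equation}
Indeed, this theory proves $\RR_\Om(U_\gd)$. By the reflexive hypothesis it also
proves that $U_\gd\vdash\WW(\psi(\zeta))\land G_k(q)\to\WW(q)$ for all $k$-atoms
$q<[\zeta,\gd]$. This formula is $\Delta_0^{\FF_\Om}$, so by reflection it holds
for all such $q$. Moreover, $\WW(\psi(\zeta))$ and $G_{k+1}(\gd)$ imply
$G_k([\zeta,\gd])$. Now W1 for $[\zeta,\gd]$ gives \eqref{step1}.

We claim that, for every $k$-atom $\psi(\eta)<[\xi,\gy]$,
\begin{equation}\label{step2}
U_\gy+\WW(\psi(\xi))+G_{k+1}(\eta)\vdash\WW(\psi(\eta)).
\end{equation}
For $\eta\leq\xi$ this follows from Lemma~\ref{guards}(i). Otherwise let
$\psi(\zeta)$ be the largest element of $\{\psi(\xi)\}\cup E_k(\eta)$. The theory
in \eqref{step2} proves $\WW(\psi(\zeta))$. As
$\xi\leq\zeta<\eta<\xi+\gw^{1+\gy}$, we have $\eta=\zeta+\rho$ with
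$0<\rho<\gw^{1+\gy}$. If $\rho$ is finite, apply \eqref{step0} $\rho$ times. If
not, the leading summand of $\rho$ is $\gw^{1+\gd}$ for some $\gd<\gy$, and
$\rho<\gw^{1+\gd}\cdot m$ for some $m<\gw$. For all $j$ we have
$E_j(\gd)\subseteq E_j(\rho)\subseteq E_j(\eta)$. Hence $(\zeta,\gd)$ is suitable
and $G_{k+1}(\gd)$ is provable. Applying \eqref{step1} $m$ times we obtain
$\WW(\psi(\zeta+\gw^{1+\gd}\cdot m))$, and Lemma~\ref{guards}(i) gives
$\WW(\psi(\eta))$.

Finally, let $p=\psi(\eta)$. The guard $G_{k+1}(\eta)$ is the conjunction of
$G_k(p)$ and the sentences $\WW(q)$ for $q\in E_k(\eta)$. These $q$ are proper
subterms of $p$ and lie below $p$, and $G_k(p)$ implies $G_k(q)$ by N1. Thus
$G_k(p)\to\WW(p)$ follows by combining the instances of \eqref{step2} for the
$k$-atoms $\leq p$ that are subterms of $p$, in the order of their lengths.
\end{proof}

For a suitable pair $(\xi,\gy)$ and $\gl=[\xi,\gy]$ define
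\begin{align*}
U(\xi,\gy)&:=U_\gy+\WW(\psi(\xi))+\neg\WW(\gl)+
\{\II(\num n)\to\II^{<\gl}(\num n):n<\gw\},\\
V(\xi,\gy)&:=S+G_k(\xi)+\RR_{<\gl}(S).
\end{align*}
The extra axioms of $U(\xi,\gy)$ tie the atomic sentences of level $\Om$ to
sentences of lower levels. This is what allows the reflexive induction to go
through.

\begin{lemma}\label{upper}
For every suitable pair, each $\LL_{<\Om}$-sentence provable in $U(\xi,\gy)$ is
provable in $V(\xi,\gy)$.
\end{lemma}

\begin{proof}
We use reflexive induction. Let $\gl=[\xi,\gy]$ and let $\pi\in\LL_{<\Om}$ be
provable in $U(\xi,\gy)$. By Lemma~\ref{elim} we may assume that the proof is in
$\LL_{\leq\Om}$. Suppose it uses $m$ axioms of $\BB$ of level $\Om$, and the
axioms
\begin{equation}\label{used}
G_{k+1}(\gd_s)\to\RR_\Om(U_{\gd_s}),\qquad\gd_s<\gy,\quad s<r.
\end{equation}
Fix a case $g$ for the sentences $G_k(\gd_s)$. We derive $\pi$ in
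$V:=V(\xi,\gy)+g$.

\medskip\noindent\emph{Choice of the cut-offs.}
Call $\gd_s$ \emph{live} if $g$ contains $G_k(\gd_s)$ unnegated and all members
of $E_k(\gd_s)$ are below $\gl$. If no $\gd_s$ is live, put
$\mu_i:=\psi(\xi+i+1)$ for $i\leq m$. Otherwise let $\gd$ be the largest live
$\gd_s$, let $\psi(\zeta)$ be the largest element of
$\{\psi(\xi)\}\cup E_k(\gd)$, and put
$$\zeta_i:=\zeta+\gw^{1+\gd}\cdot i,\qquad\mu_i:=[\zeta_i,\gd].$$
The pairs $(\zeta_i,\gd)$ are suitable. Since $\xi\leq\zeta<\xi+\gw^{1+\gy}$ and
$\gd<\gy$, we have $\zeta_{i+1}<\xi+\gw^{1+\gy}$. Thus in both situations
$\psi(\xi)<\mu_0<\dots<\mu_m<\gl$, and $V\vdash G_k(\mu_i)$ by N1 and N3.

By Lemma~\ref{pigeon}, $V$ proves that for some $i$ the cut-offs at $\mu_i$ of
all the $m$ axioms hold. Cut-offs do not change $\pi$, $X$ or $\BB_{<\Om}$. So it
remains to prove in $V$, for each $\mu=\mu_i$, the cut-offs of the other axioms
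used.

For $\WW(\psi(\xi))$ and $\neg\WW(\gl)$ this follows from $G_k(\xi)$ and
$\psi(\xi)<\mu<\gl$. The sentence $\II^{<\mu}(\num n)$ implies
$\II^\mu(\num n)$, and hence $\II^{<\gl}(\num n)$ by U1 and $G_k(\mu)$. If
$\gd_s$ is not live, the cut-off of the premise of \eqref{used} is refutable in
$V$. If $\gd_s$ is live, then $U_{\gd_s}$ is provably contained in $U_\gd$. We
are left with showing
\begin{equation}\label{goal}
V\vdash(\RR_\Om(U_\gd))^\mu,\qquad\text{where }\mu=[\zeta_i,\gd].
\end{equation}

\medskip\noindent\emph{A consistent extension of $U_\gd$.}
Since $\mu+\gw<\gl$ and $V\vdash G_k(\mu)$, the theory $V$ proves
$\RR_{\mu+n}(S)$ for all $n$. By Lemma~\ref{mono}(ii) it proves
$\RR_{\mu+n}(S+G_k(\zeta_i)+\RR_\mu(S))$ for all $n$. By Lemma~\ref{mono}(i) the
theory in brackets provably contains $V(\zeta_i,\gd)$. The reflexive hypothesis
now gives
$$V\vdash\RR_{\mu+n}(U(\zeta_i,\gd))\qquad\text{for all }n.$$
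Inside $V$, let $\tilde U$ be $U(\zeta_i,\gd)$ together with all true
$\Pi_2^{\FF_\mu}$-sentences. This theory is defined by an $\FF_\mu$-formula. By
what we have shown, $V$ proves that $\tilde U$ is consistent, and $V$ has full
$\FF_\mu$-induction.

\medskip\noindent\emph{The theory $\tilde U$ proves the diagram of the cut-off.}
We claim that, for every $\theta\in\Delta_0^{\FF_\Om}$,
\begin{equation}\label{diagram}
V\vdash\forall\vec x\,(\theta^\mu(\vec x)\to\Box_{\tilde U}\theta(\num{\vec x})).
\end{equation}
Put $\theta$ in negation normal form and argue by induction on its construction.
Conjunctions, disjunctions and bounded existential quantifiers are immediate.
Bounded universal quantifiers are handled by induction on the bound in $V$.
Atomic formulas without $\WW$, $\TT_\Om$, $\II$ belong to $\FF_\mu$, so
$\tilde U$ decides their instances correctly. Closed terms can be evaluated
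provably. So it remains to show, reasoning in $V$, that for every $n$ the theory
$\tilde U$ decides $\WW(\num n)$, $\TT_\Om(\num n)$ and $\II(\num n)$ in
agreement with their cut-offs.

(a) If $n$ is not a $k$-atom, or $G_k(n)$ is false, then $\tilde U$ refutes
$\WW(\num n)$ by W1. If $n$ is a $k$-atom and $n\geq\mu$, then $\tilde U$ refutes
it by Lemma~\ref{guards}(i), using the axiom $\neg\WW(\mu)$ and the true sentence
$G_k(\mu)$. If $n$ is a $k$-atom below $\mu$ and $G_k(n)$ is true, then
$\tilde U\vdash\WW(\num n)$ by Lemma~\ref{lower} for the pair $(\zeta_i,\gd)$.

(b) If $n$ does not code an $\LL_{<\Om}$-sentence, then U2 refutes
$\TT_\Om(\num n)$. Let $n$ code $\phi\in\LL_{<\Om}$. If $\phi\notin\LL_{<\mu}$,
then by N2 the guard $G_{k+1}(\phi)$ implies $\WW(p)$ for some $k$-atom
$p\geq\mu$. So $\tilde U$ refutes $\TT_\Om(\num n)$ by (a) and U1. If
$\phi\in\LL_{<\mu}$, then $\tilde U\vdash G_{k+1}(\phi)\eqv G_k(\phi)$ by N1, N2
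and Lemma~\ref{lower}. Hence $\tilde U\vdash\TT_\Om(\num n)\eqv\TT_\mu(\num n)$
by U1, and the right hand side is decided correctly.

(c) If $\II^{<\mu}(n)$ is false, then its negation is a true
$\Pi_1^{\FF_\mu}$-sentence, and $\tilde U$ refutes $\II(\num n)$ by the last
group of axioms of $U(\zeta_i,\gd)$. If it is true, then
$\TT_\mu(\gn{\II^q(\num n)})$ holds for some $k$-atom $q<\mu$. By (b),
$\tilde U\vdash\TT_\Om(\gn{\II^q(\num n)})$, and so $\tilde U\vdash\II(\num n)$
by I1. This proves \eqref{diagram}.

\medskip
Now let $\theta\in\Delta_0^{\FF_\Om}$ and reason in $V$. If
$U_\gd\vdash\theta(\num x)$ and $\theta^\mu(x)$ is false, then \eqref{diagram}
for $\neg\theta$ shows that $\tilde U$ is inconsistent, which it is not. Thus the
cut-off of reflection for $\theta$ holds. By R2 we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collapse}]
The pair $(\xi_k,\gy)$ is suitable, and $\BB$ proves $\WW(\psi(\xi_k))$ and
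$G_k(\xi_k)$. So conservativity follows from Lemma~\ref{upper}. For the
inclusion, let $\gb<[\xi_k,\gy]$. By N1, N2 and Lemma~\ref{lower},
$U_\gy\vdash G_k(\gb)\to G_{k+1}(\gb)$. Since $\gy>0$, we also have
$U_\gy\vdash\RR_\Om(S)$. Hence $U_\gy\vdash G_k(\gb)\to\RR_\gb(S)$ by
Lemma~\ref{mono}(i).
\end{proof}

\section{Reflection calculus}\label{calc}

We need only the variable-free fragment of the calculus $\Rc_\Lambda$ of
\cite[Section~6]{BP}. Its formulas are built from $\top$ by $\land$ and the
modalities $\ga\in\Lambda$. Besides the usual laws for $\top$, $\land$ and
$\vdash$, it has the rule ``if $A\vdash C$ then $\ga A\vdash\ga C$'' and the
axioms
$$\ga\ga A\vdash\ga A,\qquad\ga A\vdash\gb A,\qquad
\ga A\land\gb C\vdash\ga(A\land\gb C)\qquad(\gb<\ga).$$
A \emph{word} is a formula without $\land$, viewed as a sequence of letters. For
a word $A$, let $E_j(A)$ be the union of $E_j(\gb)$, and $G_k(A)$ the conjunction
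of $G_k(\gb)$, over its letters $\gb$. Let $\ga{\uparrow}A$ result from replacing
each letter $\gb$ by $\ga+\gb$. The function $o$ is computed by $o(\top)=0$,
$o(A0C)=o(C)+1+o(A)$ and, for $A\neq\top$ and $\gb>0$,
$$o(1{\uparrow}A)=\gw^{o(A)},\qquad
o(\gw^\gb{\uparrow}A)=\phi_\gb(-1+o(A)).$$
Put $o_\ga(\ga{\uparrow}A):=o(A)$. We use the following facts, which are
finitary and verifiable in $\EA^+$.
\begin{itemize}
\item[C1.] Every formula is equivalent to a word in the same letters. For words
$A,C$ with letters $\geq\ga$, we have $A\vdash\ga C$ iff $o_\ga(C)<o_\ga(A)$. If
all letters of a word $D$ exceed $\gb$, then $D\gb C$ is equivalent to
$D\land\gb C$. The derivations need only the letters that occur in the sequents.
\item[C2.] Let $k=h(\ga)$. Then $o_\ga$ maps the words with letters in
$[\ga,\Om_{k+1})$ onto the terms below $\Om_{k+1}$, and
$E_j(o_\ga(A))\subseteq E_j(A)$. Each $\gd<\Om_{k+1}$ has a preimage $C$ with
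$E_j(C)\subseteq E_j(\ga)\cup E_j(\gd)$ for all $j$.
\end{itemize}
For C1 and the equations for $o$ see \cite{Bek05,BFJ,FJ,FD} and
\cite[Section~6.2]{BP}. Fact C2 follows from these equations and N3. A preimage
under $o$ is built by recursion on the term $\gd$, a strongly critical $\gd$
being the value of the one-letter word $\gd$.

Formulas are interpreted by sentences: $\top^*:=\top$,
$(A\land C)^*:=A^*\land C^*$ and $(\ga A)^*:=\dia\ga A^*$.

\begin{lemma}\label{sound}
Let $Y$ be a finite set of letters below $\Om_{k+1}$, and let
$g=\bigwedge_{\gb\in Y}G_k(\gb)$. Suppose that all members of $Y$ have height
$k$, or that all are $k$-controlled. If $A\vdash C$ has a derivation with letters
in $Y$, then $S+g\vdash A^*\to C^*$.
\end{lemma}

\begin{proof}
We argue by induction on the derivation. The first modal axiom holds because
$\dia\ga\chi\in\Pi_{1+\ga}$, and the other two hold by Lemma~\ref{mono}. For the
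modal rule we need $S+g\vdash\dia\ga\chi\to\dia\ga(\chi\land g)$. Under the first
assumption on $Y$ this follows from Lemma~\ref{mono}(ii), as
$g\in\Delta_0^{\FF_\ga}$. Under the second, $S\vdash g$.
\end{proof}

\section{Conservation results for iterated reflection}\label{cons}

We begin with words whose letters have the same height. The argument follows the
proof of \cite[Theorem~8]{BP}. The guards have to be carried along, because the
reflexive induction passes through words that are not controlled.

\begin{proposition}\label{block}
Let $k=h(\ga)$, let $\ga_0\leq\ga$ both be $k$-controlled, and let $S=\BB+X$ with
$X\subseteq\Pi_{1+\ga_0+1}$. Provably in $\EA^+$, for all words $A$ with letters
in $[\ga,\Om_{k+1})$,
$$S+A^*+G_k(A)\equiv_\ga\RR_\ga^{o_\ga(A)}(S)+G_k(A).$$
\end{proposition}

\begin{proof}
All words in this proof have letters in $[\ga,\Om_{k+1})$. Write $P_C$ for
$\RR_\ga^{o_\ga(C)}(S)$. The reflexive hypothesis and Lemma~\ref{mono}(ii) give,
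for every word $C$,
\begin{equation}\label{rih}
\BB+G_k(C)\vdash\dia\ga C^*\eqv\RR_\ga(P_C).
\end{equation}

Let $\gd<o_\ga(A)$ and choose its preimage $C$ as in C2, so that
$\BB\vdash G_k(\gd)\to G_k(C)$. By C1 and Lemma~\ref{sound}, the theory
$S+A^*+G_k(A)+G_k(\gd)$ proves $\dia\ga C^*$, and so it proves $\RR_\ga(P_C)$.
Hence $S+A^*+G_k(A)$ contains $P_A$.

For the converse, note that $G_k(C)$ implies $G_k(o_\ga(C))$ by C2. So if
$o_\ga(C)<o_\ga(A)$, then $P_A+G_k(C)\vdash\dia\ga C^*$ by \eqref{rih}, and
therefore
\begin{equation}\label{down}
P_A+G_k(C)\text{ proves all $\Pi_{1+\ga}$-theorems of }S+C^*.
\end{equation}
As $G_k(A)\in\Delta_0^{\FF_\ga}$, it suffices to derive in $P_A+G_k(A)$ an
arbitrary $\Pi_{1+\ga}$-theorem $\pi$ of $S+A^*$. This is trivial for $A=\top$.
Otherwise there are three possibilities.

\textsc{Case 1.} $A=\ga C$. Then $o_\ga(C)<o_\ga(A)$, and we have just seen that
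$P_A+G_k(C)$ proves $A^*$.

\textsc{Case 2.} $A=(\gb+1)C$ with $\gb\geq\ga$. Put $Q_0:=\top$ and
$Q_{m+1}:=\gb(C\land Q_m)$. By Lemmas \ref{guards}(ii) and~\ref{mono}(i), $X$ and
$\pi$ have the complexities required in Proposition~\ref{red}(i). Hence
$S+Q_m^*\vdash\pi$ for some $m$. By induction on $i$ we have $A\vdash Q_i$ for
all $i$, so $A\vdash Q_{m+1}\vdash\ga Q_m$. Let $D$ be a word equivalent to $Q_m$
in the same letters. Then $o_\ga(D)<o_\ga(A)$, the guard $G_k(A)$ implies
$G_k(D)$, and $S+D^*\vdash G_k(A)\to\pi$ by Lemma~\ref{sound}. Apply
\eqref{down}.

\textsc{Case 3.} $A=\gl C$ with a limit $\gl>\ga$. Then $\Om_k<\gl<\Om_{k+1}$. By
Proposition~\ref{red}(ii), $\pi$ follows in $S$ from finitely many sentences
$G_k(\gb_i)\to\dia{\gb_i}C^*$ with $\gb_i<\gl$. Fix a case $g$ for their
premises. Let $\gb$ be the largest among $\ga$ and those $\gb_i$ for which $g$
contains $G_k(\gb_i)$ unnegated. By Lemma~\ref{mono}(i),
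$S+(\gb C)^*\vdash g\to\pi$. We have $\gl C\vdash\gl\gb C\vdash\ga\gb C$, so
$o_\ga(\gb C)<o_\ga(A)$. Also $\BB+G_k(A)+g\vdash G_k(\gb C)$. By \eqref{down},
$P_A+G_k(A)+g\vdash\pi$, and this holds for every case $g$.
\end{proof}

\begin{definition}
Let $j<N$ and let $A$ be a word with letters below $\Om_{j+2}$. The word $c_j(A)$
results from replacing each maximal nonempty segment $D$ of $A$ with letters
$\geq\Om_{j+1}$ by the single letter
$$\psi_j(\xi_j+\gw^{1+o_{\Om_{j+1}}(D)}).$$
For a word $A$ with $k$-controlled letters in $[\ga,\Om_{k+1})$, put
$$\hat o_\ga(A):=o_\ga(c_{h(\ga)}\cdots c_{k-2}\,c_{k-1}(A)),$$
where no $c_j$ is applied if $k=h(\ga)$.
\end{definition}

We apply $c_j$ only to words with $(j+1)$-controlled letters. By C2, N1 and N3,
the new letters are then $j$-controlled terms. By N2 they exceed every
$(j+1)$-controlled term below $\Om_{j+1}$. So $\hat o_\ga(A)$ is defined whenever
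$\ga$ is $k$-controlled as well. We can now state the main result.

\begin{theorem}\label{main}
Let $k\leq N$, let $\ga<\Om_{k+1}$ be $k$-controlled, and let $S$ be a
$\Pi_{1+\ga+1}$-axiomatized extension of $\BB$. Provably in $\EA^+$, for all
words $A$ with $k$-controlled letters in $[\ga,\Om_{k+1})$,
$$S+A^*\equiv_\ga\RR_\ga^{\hat o_\ga(A)}(S).$$
\end{theorem}

\begin{proof}
Fix $j$ with $h(\ga)\leq j<k$ and put $\Om=\Om_{j+1}$. Let $\mathcal M$ be the
least language containing $\FF_\gb$ for all $(j+1)$-controlled $\gb<\Om$. We
claim that, for every word $A$ with $(j+1)$-controlled letters in
$[\ga,\Om_{j+2})$, the theories $S+A^*$ and $S+c_j(A)^*$ prove the same
$\mathcal M$-sentences. This is trivial for $A=\top$.

Suppose first that $A=D$ is nonempty and all its letters are $\geq\Om$. Put
$\gy=o_\Om(D)$ and $\gl=\psi_j(\xi_j+\gw^{1+\gy})$, and consider the theories
$$S+D^*,\qquad\RR_\Om^\gy(S),\qquad S+\RR_{<\gl}(S),\qquad S+\dia\gl\top.$$
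By Lemma~\ref{guards}(ii), $\BB$ proves $G_{j+1}(D)$, and every
$\mathcal M$-sentence $\pi$ is equivalent in $\BB$ to $\TT_\Om(\gn\pi)$. So the
first two theories have the same $\mathcal M$-theorems by
Proposition~\ref{block}, applied at level $\Om$ with $\ga_0=\ga$. The same holds
for the second and the third by Theorem~\ref{collapse}. It holds for the last two
by Proposition~\ref{red}(ii), since $\mathcal M\subseteq\LL_{<\gl}$. The last
theory is $S+c_j(D)^*$.

In the remaining case $A=D\gb C$, where $\gb<\Om$ and $D$ is a possibly empty
word with letters $\geq\Om$. Then $c_j(A)=c_j(D)\,\gb\,c_j(C)$, and the letter of
$c_j(D)$, if any, exceeds $\gb$. By the reflexive hypothesis for the claim, the
sentence $\rho:=\dia\gb C^*$ is equivalent in $\BB$ to $\dia\gb c_j(C)^*$. By C1
and Lemma~\ref{sound},
$$S\vdash A^*\eqv D^*\land\rho\qquad\text{and}\qquad
S\vdash c_j(A)^*\eqv c_j(D)^*\land\rho.$$
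Since $\rho\in\mathcal M$, the claim for $A$ follows from the claim for $D$,
applied to sentences of the form $\rho\to\pi$.

Now use the claim for $j=k-1,\dots,h(\ga)$ in turn. Each time $\mathcal M$
contains $\FF_\ga$. The resulting word has $h(\ga)$-controlled letters in
$[\ga,\Om_{h(\ga)+1})$, so its guard is provable in $\BB$. An application of
Proposition~\ref{block} completes the proof.
\end{proof}

For $k=0$ the control conditions are vacuous, and we recover
\cite[Theorem~8]{BP} for the notations below $\Om_1$. By the choice of
$\Lambda_0$, these can exceed any given recursive ordinal. For arbitrary $k$, any
given $\ga$ and $A$ are controlled once the parameters are large enough.

The theorem also yields Schmerl formulas that cross the levels $\Om_k$. They
complement the formulas of \cite{Bek22}.

\begin{corollary}
Let all parameters be $0$, let $j=h(\ga)<k$ and $0<\gy<\Om_{k+1}$, and let $\ga$
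and $\gy$ be $k$-controlled. For $S$ as in Theorem~\ref{main},
$$\RR_{\Om_k}^\gy(S)\equiv_\ga
\RR_\ga^{\psi_j\psi_{j+1}\cdots\psi_{k-1}(\gw^{1+\gy})}(S).$$
\end{corollary}

\begin{proof}
By C2 there is a word $A$ with $k$-controlled letters such that
$o_{\Om_k}(A)=\gy$. By Proposition~\ref{block} and Lemma~\ref{mono}(i),
$\RR_{\Om_k}^\gy(S)\equiv_\ga S+A^*$. Apply Theorem~\ref{main}. To compute
$\hat o_\ga(A)$, note that $\gw^{1+p}=p$ for an atom $p$, and that $o_\gb(p)=p$
for $\gb<p$.
\end{proof}

\section{Analysis of iterated inductive definitions}\label{ind}

The theory $\ID_N$ extends Peano arithmetic by predicates for least fixed points
of positive operator forms, in $N$ layers. The forms of each layer may contain
the predicates of the earlier layers. The axioms say that each predicate is
closed under its form and is contained in every definable class closed under it,
and they include induction for all formulas (see~\cite{BFPS}). Let
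$\ID(\vec\fA)$ be the part of $\ID_N$ with only the predicates
$\II_0,\dots,\II_{N-1}$, for the forms $\fA_0,\dots,\fA_{N-1}$.

In this section $N\geq1$, $\LL$ is the language of arithmetic, $\Lambda_0$ is
empty, all parameters are $0$, and $S=\BB$ includes the axioms $\sigma_k$. Put
$$\Om:=\Om_N,\qquad A_N:=(\Om+\gw)(\Om\cdot2)\top,\qquad
\tau_N:=\varepsilon_{\Om+1},\qquad\tau_j:=\psi_j(\tau_{j+1})\quad(j<N).$$
The letters of $A_N$ contain no collapsing functions.

\begin{theorem}\label{id}
The theory $\BB+A_N^*$ contains $\ID(\vec\fA)$. For all $j\leq N$ and $n<\gw$,
$$\BB+A_N^*\equiv_{\Om_j+n}\RR_{\Om_j+n}^{\tau_j}(\BB).$$
\end{theorem}

\begin{proof}
The word $0\,\Om$ has $o(0\,\Om)=\Om+1$. Hence
$o_{\Om+n}(A_N)=o(\gw{\uparrow}(0\,\Om))=\tau_N$ and
$\hat o_{\Om_j+n}(A_N)=\tau_j$. So the second claim follows from
Theorem~\ref{main}.

Put $T:=\BB+A_N^*$ and let $\ga=\Om+n$. Since $o_\ga(\Om\cdot2)=\Om$,
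Theorem~\ref{main} and Lemma~\ref{mono}(i) give
\begin{equation}\label{long}
T\vdash\RR_\ga(\RR_\ga^\Om(\BB)).
\end{equation}
As $n$ is arbitrary, $T$ has induction and uniform reflection over $\BB$ for all
$\FF_\Om$-formulas. We may allow all $\TT_{\Om_j}$ in these formulas, because in
$\BB$ they are expressible through $\TT_\Om$. Reflection applied to I2, and to I3
with $\sigma_k$, shows in $T$ that $\II_k$ is closed under $\fA_k$ and is
contained in $\II_k^{<\Om_{k+1}}$. It remains to prove that $\II_k$ is least.

We first obtain transfinite induction along $\{x<\Om:G_N(x)\}$. For an
$\FF_\Om$-formula $F$, let $\mathrm{TI}(x)$ say that, for all values of the
parameters of $F$, if $F$ is progressive along this class and $G_N(x)$ holds,
then $F(x)$. Choose $\ga=\Om+n$ such that $\mathrm{TI}\in\Pi_{1+\ga}$. We claim
that, provably in $\EA^+$,
$$\RR_\ga^\gd(\BB)\vdash\mathrm{TI}(\eta)\qquad\text{for all }\eta<\gd\leq\Om.$$
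Indeed, $\neg G_N(\eta)$ implies $\mathrm{TI}(\eta)$ trivially. From $G_N(\eta)$
the theory $\RR_\ga^\gd(\BB)$ obtains $\RR_\ga(\RR_\ga^\eta(\BB))$. With the
reflexive hypothesis this gives $\forall y<\eta\ \mathrm{TI}(y)$, and so
$\mathrm{TI}(\eta)$. The claim and \eqref{long} yield
$T\vdash\forall x<\Om\ \mathrm{TI}(x)$.

Fix $k<N$ and let $q,r$ range over $k$-atoms. Write $\phi_q(r,y)$ for the formula
$\TT_q(\gn{\II_k^r(\num y)})$ with free variables $r,y$, and put
\begin{gather*}
J(q,x):=\TT_{\Om_{k+1}}(\gn{\II_k^q(\num x)}),\qquad
K(q,r,y):=\TT_{\Om_{k+1}}(\gn{\phi_q(\num r,\num y)}),\\
K_q(y):=\exists r<q\ K(q,r,y).
\end{gather*}
For all individual $q$ and $r<q$, the theory $\BB$ proves
\begin{align}
&J(q,x)\to G_N(q)\land(K_q(x)\lor\fA_k(K_q,x)),\label{j1}\\
&K(q,r,y)\to J(r,y).\label{j2}
\end{align}
For \eqref{j1}, note that by U1 the formula $J(q,x)$ implies $\II_k^q(x)$ and
$G_{k+1}(q)$. The latter is equivalent to $G_N(q)$, and it implies that $K_q$
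coincides with $\II_k^{<q}$. For \eqref{j2}, two applications of U1 give
$G_{k+1}(q)$, $G_k(r)$ and $\II_k^r(y)$. Then $G_{k+1}(r)$ holds by
Lemma~\ref{guards}(iii), and $J(r,y)$ follows by U1. By reflection, $T$ proves
\eqref{j1} and \eqref{j2} with $q$ and $r<q$ universally quantified.

Now reason in $T$, and let $H$ be an $\FF_\Om$-definable class closed under
$\fA_k$. We show by transfinite induction on $q$ that $J(q,x)$ implies $H(x)$. By
\eqref{j1}, only those $q$ with $G_N(q)$ need be considered. The induction
hypothesis and \eqref{j2} give $K_q\subseteq H$. By \eqref{j1} and the positivity
of $\fA_k$, $J(q,x)$ then implies $H(x)$. Hence
$\II_k\subseteq\II_k^{<\Om_{k+1}}\subseteq H$.
\end{proof}

Thus the theorems of $\ID(\vec\fA)$ that are $\Pi_{n+1}$ in
$\II_0,\dots,\II_{j-1}$ are provable by $\tau_j$ iterations of reflection at
level $\Om_j+n$. We check that at the arithmetical levels nothing is lost. The
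resulting statement is the form that the classical analysis of
$\ID_N$~\cite{BFPS} takes in our notations.

\begin{corollary}\label{arith}
For each $n<\gw$, we have $\ID_N\equiv_n\RR_n^{\tau_0}(\EA^+)$, where
$\tau_0=\psi_0\psi_1\cdots\psi_{N-1}(\varepsilon_{\Om_N+1})$.
\end{corollary}

\begin{proof}
A proof in $\ID_N$ uses finitely many forms in each layer. We reduce them to one
$\Sigma_2$-form in the standard way. Put each form $\mathfrak C(Z,x)$ in negation
normal form, and give each of its subformulas $\phi$ a separate section $P_\phi$
of a single predicate $P$. Take the clauses $P_\phi\Leftarrow\phi$ for literals
without $Z$, $P_{Z(t)}\Leftarrow P_{\mathfrak C}(t)$ and
$P_{\phi\land\phi'}\Leftarrow P_\phi\land P_{\phi'}$, and similar clauses for
$\lor,\forall,\exists$. Together they make a positive $\Sigma_2$-form. Let $P$ be
its least fixed point. By induction on $\phi$, the formula
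$\phi(P_{\mathfrak C})$ implies $P_\phi$, so $P_{\mathfrak C}$ is closed under
$\mathfrak C$. If $H$ is closed under $\mathfrak C$, then the classes $\phi(H)$
satisfy the clauses belonging to $\mathfrak C$, so $P_{\mathfrak C}\subseteq H$.

Hence every arithmetical theorem of $\ID_N$ is provable in some $\ID(\vec\fA)$.
If it is $\Pi_{n+1}$, then it is provable in $\RR_n^{\tau_0}(\BB)$ by
Theorem~\ref{id}. By Lemma~\ref{elim} and reflexive induction,
$\RR_n^\gy(\BB)$ and $\RR_n^\gy(\EA^+)$ have the same arithmetical theorems for
all $\gy$.

Conversely, by Proposition~\ref{wf} below, $\ID_N$ proves transfinite induction
up to each $\gd<\tau_0$. Peano arithmetic proves $\RR_{n+1}(\EA^+)$, and so it
proves that $\RR_n(\RR_n^x(\EA^+))$ is progressive in $x$. Hence $\ID_N$ contains
$\RR_n^{\tau_0}(\EA^+)$.
\end{proof}

\paragraph{Open question.}
Our collapse lowers the height by one at a time, so it does not apply at a limit
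height. Is there an analogue of Theorem~\ref{main} for letters above $\Om_\gw$,
and thus for $\ID_\nu$ with transfinite $\nu$?

\appendix
\section{Well-foundedness of the notations}

For completeness we give the usual well-ordering proof (cf.~\cite{BFPS,Poh}) in
the form needed for $\Lambda$.

\begin{proposition}\label{wf}
The ordering $\Lambda$ is well-founded. If $\Lambda_0$ is empty and $N\geq1$,
then $\ID_N$ proves transfinite induction up to each $\gd<\tau_0$.
\end{proposition}

\begin{proof}
Put $\GG_0:=\Lambda$. For $k<N$, let $\Acc_k$ be the accessible part of
$\{\ga\in\GG_k:\ga<\Om_{k+1}\}$, and let
$\GG_{k+1}:=\{\ga\in\GG_k:E_k(\ga)\subseteq\Acc_k\}$. A term belongs to $\GG_k$
iff its strongly critical components do. The standard argument, which is
available in $\ID_N$, therefore shows that $\Acc_k$ is closed under $+$ and
$\phi$ (see~\cite{Poh}). By induction on $k$ we obtain
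\begin{equation}\label{acc}
\Acc_k=\{\ga\in\GG_{k+1}:\ga<\Om_{k+1}\}.
\end{equation}
The inclusion $\subseteq$ follows from N1 and N2. For $\supseteq$, it suffices
that the strongly critical components of $\ga$ other than $k$-atoms are in
$\Acc_k$. For $k=0$ this follows by induction along $\Lambda_0$. For $k>0$ it
holds because the members of $\GG_k$ below $\Om_k$ form $\Acc_{k-1}$.

We claim that if $\xi\in\GG_{k+1}$, $\psi_k(\xi)$ is a term, and transfinite
induction holds along $\GG_{k+1}$ up to $\xi$, then $\psi_k(\xi)\in\Acc_k$. Argue
by transfinite induction on $\xi$. By \eqref{acc}, N1 and N2 it suffices to show
that every $k$-atom $\psi_k(\eta)\in\GG_k$ with $\eta<\xi$ is in $\Acc_k$. We use
a side induction on its length. The members of $E_k(\eta)$ are shorter, smaller
and in $\GG_k$, so they are in $\Acc_k$. Hence $\eta\in\GG_{k+1}$, and the main
induction hypothesis applies.

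By \eqref{acc}, the strongly critical terms in $\GG_N$ are well-ordered (for
$N=0$ they form $\Lambda_0$). So $\GG_N$, the system of Veblen terms over them,
is well-ordered. If $\GG_{k+1}$ is well-ordered, then the claim and induction on
length show that all $k$-atoms in $\GG_k$ are in $\Acc_k$, whence
$\GG_k=\GG_{k+1}$. Therefore $\Lambda=\GG_N$ is well-ordered.

In $\ID_N$, \eqref{acc} gives transfinite induction along $\GG_N$ up to $\Om_N+1$
for all formulas. Gentzen's argument extends it to each $\eta_m$, where
$\eta_0=\Om_N+1$ and $\eta_{m+1}=\gw^{\eta_m}$. Applying the claim for
$k=N-1,\dots,0$, we get $\psi_0\cdots\psi_{N-1}(\eta_m)\in\Acc_0$. The $\eta_m$
are cofinal in $\tau_N$, so by N2 these terms are cofinal in $\tau_0$.
\end{proof}

\end{document}
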